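\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem*{mthe}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\inte}{\operatorname{int}}
\title{Kirby Calculus for Non-Compact 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Kirby's theorem to open 3-manifolds. Every oriented open 3-manifold is obtained by surgery on a locally finite framed link in $S^3\setminus E$, where $E$ is a closed totally disconnected subset of a great circle. We prove that this link is unique up to a homeomorphism of $S^3\setminus E$ and locally finite families of blow-ups and handle slides. This follows from a calculus for links in an arbitrary open 3-manifold, orientable or not. We also determine the oriented open 3-manifolds in which Kirby's two moves are enough, and we classify all open 3-manifolds up to locally finite surgery.
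\end{abstract}

\section{Introduction}
In this paper, manifolds are Hausdorff and have a countable base. A 3-manifold is called \emph{open} if it is connected, non-compact and without boundary. A framed link may have infinitely many components, but it is always locally finite. We write $M_L$ for the result of surgery on a framed link $L$ in $M$.

A basic problem about any way of presenting manifolds is to decide when two presentations describe the same manifold. By the theorem of Lickorish \cite{Li1} and Wallace \cite{Wa}, every closed connected oriented 3-manifold is obtained by surgery on a framed link in $S^3$. Kirby \cite{Ki} showed that the link is unique up to blow-ups and handle slides. Fenn and Rourke \cite{FR} treated links in other closed manifolds. Roberts \cite{Ro} found a complete set of moves for links in any compact connected 3-manifold, and Habiro and Widmer \cite{HW} studied Kirby's two moves in manifolds with boundary.

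We solve the same problem for open 3-manifolds. Finitely many moves cannot be enough here, since there are uncountably many manifolds and links. We therefore work with \emph{rounds} of moves. In a round, one chooses a locally finite family of non-overlapping compact regions and performs finitely many moves in each of them. For oriented manifolds with one end, our result reads as follows.

\begin{mthe}
Every oriented one-ended open 3-manifold is obtained by surgery on a framed link in $\mathbb R^3$. Two framed links in $\mathbb R^3$ give the same oriented manifold if and only if they are related by finitely many rounds of blow-ups and handle slides.
\end{mthe}

This covers, for example, McMillan's uncountable family of contractible open 3-manifolds \cite{Mc}. Applying the compact theorem along an exhaustion does not prove it. A homeomorphism $M_L\to M_{L'}$ need not respect any exhaustion, and it can happen that $K_L$ and $K_{L'}$ are non-homeomorphic for every large compact $K$; see the remark at the end of Section~\ref{finish}. There are also two features with no compact counterpart. Kirby's two moves are not enough for links in the Whitehead manifold, although it is contractible. Moreover, all closed connected non-orientable 3-manifolds are related by surgery \cite{Li2}, whereas $\mathbb RP^2\times\mathbb R$ is not obtained by surgery on the product of the Klein bottle with $\mathbb R$.

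Other presentations of open 3-manifolds have been studied before. Montesinos \cite{Mo} showed that the orientable ones are 3-fold branched covers of $S^3$ minus a compact totally disconnected set. Frohman and Meeks \cite{FM} and Taylor \cite{Ta} studied the uniqueness of non-compact Heegaard splittings. The \emph{existence} of a surgery presentation in the orientable case is a direct consequence of the relative Lickorish--Wallace theorem; it is presumably familiar to experts, and we do not claim it as new. We know of no earlier uniqueness theorem for infinite links, and of no earlier classification in the non-orientable case.

\subsection{Main results}
The moves (K1)--(K4) are recalled in Section~\ref{compact}; (K1) is the blow-up and (K2) is the handle slide. Surgery does not change the space of ends. A homeomorphism $M_L\to M_{L'}$ is \emph{trivial at infinity} if it fixes every end and preserves the local orientation at every orientable end. For oriented $M$, this means that it preserves the orientation and fixes the ends.

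\begin{theo}[Kirby calculus in an open 3-manifold]\label{T1}
Let $L$ and $L'$ be framed links in an open 3-manifold $M$. The following are equivalent.
\begin{enumerate}
\item There is a homeomorphism $M_L\to M_{L'}$ that is trivial at infinity.
\item $L'$ is obtained from $L$ by finitely many rounds of the moves \textup{(K1)--(K4)}.
\item $L'$ is obtained from $L$ by two such rounds.
\end{enumerate}
If $M$ is orientable, the move \textup{(K4)} does not occur.
\end{theo}

Let $\Ends^-(M)$ be the set of non-orientable ends. For a clopen set $Z\subseteq\Ends(M)$, let $\mu_M(Z)\in\mathbb Z/2$ be the Euler characteristic of a surface that cuts off $Z$; see Section~\ref{ends}.

\begin{theo}[Classification up to surgery]\label{T2}
Let $M,M'$ be open 3-manifolds, and let $\varphi\colon\Ends(M)\to\Ends(M')$ be a homeomorphism. There exist a framed link $L\subset M$ and a homeomorphism $M_L\to M'$ inducing $\varphi$ if and only if
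\begin{enumerate}
\item[(a)] $M$ and $M'$ are both orientable or both non-orientable;
\item[(b)] $\varphi(\Ends^-(M))=\Ends^-(M')$;
\item[(c)] $\mu_{M'}(\varphi(Z))=\mu_M(Z)$ for every clopen set $Z$.
\end{enumerate}
If $M$ and $M'$ are oriented, the homeomorphism can be chosen to preserve orientation.

Moreover, let $E$ be a non-empty compact totally disconnected metrizable space, and let $E^-\subseteq E$ be closed. Let $\mu$ be a finitely additive $\mathbb Z/2$-valued function on clopen sets that vanishes on $E$ and on all clopen sets missing $E^-$. Then $(E,E^-,\mu)$ is realized by an open 3-manifold.
\end{theo}

In particular, there are exactly three surgery classes of one-ended open 3-manifolds. By a \emph{standard complement} we mean $S^3\setminus E$, where $E$ is a non-empty closed totally disconnected subset of a fixed great circle.

\begin{theo}[Surgery presentations]\label{T3}
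Every oriented open 3-manifold is obtained by surgery on a framed link in a standard complement. Framed links $L\subset S^3\setminus E$ and $L'\subset S^3\setminus E'$ give the same oriented manifold if and only if there is an orientation-preserving homeomorphism $\Phi\colon S^3\setminus E\to S^3\setminus E'$ such that $\Phi(L)$ and $L'$ are related by finitely many rounds of \textup{(K1)} and \textup{(K2)}. Six rounds always suffice.
\end{theo}

\begin{theo}[When two moves are enough]\label{T4}
Let $M$ be an oriented open 3-manifold. Any two framed links in $M$ that satisfy the conditions of Theorem~\ref{T1} are related by finitely many rounds of \textup{(K1)} and \textup{(K2)} if and only if $M$ is homeomorphic to a standard complement.
\end{theo}

The proofs are completed in Section~\ref{finish}. We do not keep track of the isotopy class of the homeomorphism in Theorem~\ref{T1}. Nor do we describe the finer relation generated by (K1) and (K2) in manifolds other than standard complements.

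\subsection{Outline of the proof of Theorem~\ref{T1}}
Let $h\colon M_L\to M_{L'}$ be trivial at infinity. We make $h$ standard on a locally finite family of surfaces, and then apply a compact theorem to all the complementary pieces at once. This scheme is used for proper homotopy equivalences by Brown and Tucker \cite{BT} and by Das \cite{Da}, who deform the map. Our surfaces are in general compressible, and we change the link instead.

\subsubsection{Windows}
Choose an exhaustion $K_i$ of $M$ whose boundaries miss $L'$. Around $\partial K_i$, place a compact region $\Omega_i$ whose boundary misses $L$. These \emph{windows} are disjoint, and so wide that $(\Omega_i)_L$ contains $h^{-1}(\partial K_i)$.

\subsubsection{Straightening}
The surface $\partial K_i$ cuts $\Omega_i$ into pieces, and $h^{-1}(\partial K_i)$ cuts $(\Omega_i)_L$ into pieces. Since $h$ is trivial at infinity, the two sets of pieces have matching boundaries and orientation data. We present each piece of the second kind by surgery on its partner. This gives a second presentation of $(\Omega_i)_L$, by a link that misses $\partial K_i$. Passing to it in all windows is the first round; see Proposition~\ref{straight}.

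\subsubsection{The pieces between the surfaces}
The new homeomorphism is the identity on every $\partial K_i$. Roberts' theorem now applies to each piece between consecutive surfaces, and this is the second round.

\section{Background}
\subsection{Conventions}
We work in the PL category. A homeomorphism of 3-manifolds can be approximated arbitrarily closely by a PL one \cite{Moi}, with the same effect on ends and orientations, so nothing is lost. Submanifolds have dimension three and are closed subsets, unless we say otherwise. A family of sets is \emph{locally finite} if each compact set meets only finitely many of its members. An \emph{exhaustion} of $M$ is a sequence of compact submanifolds $K_i\subset\inte K_{i+1}$ with union $M$. A \emph{punctured sphere} is $S^3$ minus the interiors of finitely many disjoint balls.

\begin{lemma}\label{avoid}
Let $\mathcal A$ be a locally finite family of pairwise disjoint compact connected sets in an open 3-manifold. Every compact set $C$ lies in the interior of a compact connected submanifold whose boundary misses all members of $\mathcal A$.
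\end{lemma}
\begin{proof}
We may assume that $C$ is connected. Add to it the finitely many members that meet it. The result is compact, connected, and disjoint from the union of the other members, which is closed. Take a sufficiently small connected manifold neighborhood.
\end{proof}

\subsection{Ends and their parity}\label{ends}
Let $M$ be an open 3-manifold. A submanifold $V$ with compact boundary determines a clopen subset $\Ends(V)$ of the compact totally disconnected space $\Ends(M)$, and every clopen set arises in this way. An end is \emph{orientable} if it has an orientable neighborhood. The other ends form the closed set $\Ends^-(M)$. By compactness of $\Ends(V)$:
\begin{equation}\label{star}
\text{if }\Ends(V)\cap\Ends^-(M)=\varnothing,\text{ then }V\setminus C\text{ is orientable for some compact }C.
\end{equation}

\begin{definition}
For $Z=\Ends(V)$, put $\mu_M(Z)=\chi(\partial V)\bmod 2$.
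\end{definition}

This does not depend on $V$. Indeed, two choices contain a third choice $V''$ in their interiors, the manifold $V\setminus\inte V''$ is compact, and the boundary of a compact 3-manifold has even Euler characteristic. The function $\mu_M$ is finitely additive and vanishes on $\Ends(M)$. By \eqref{star}, it vanishes on clopen sets that miss $\Ends^-(M)$.

\subsection{Framed links and surgery}\label{links}
A \emph{framed link} $L$ is a locally finite family of pairwise disjoint embeddings $S^1\times D^2\to\inte M$. We also write $L$ for the union of their images. The manifold $M_L$ is obtained from the exterior $X=M\setminus\inte L$ by gluing in a copy of $D^2\times S^1$ for each component.

A submanifold $V$ is \emph{adapted} to $L$ if $\partial V\cap L=\varnothing$. It then determines a submanifold $V_L\subseteq M_L$ with the same boundary. Both $V$ and $V_L$ are obtained from $V\cap X$ by gluing in a locally finite family of solid tori along their whole boundaries. Hence $V$ is connected, compact or orientable exactly when $V_L$ is, and an orientation of $V$ determines one of $V_L$.

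By Lemma~\ref{avoid}, $M$ has an exhaustion adapted to $L$. So $V\mapsto V_L$ identifies $\Ends(M)$ with $\Ends(M_L)$, preserving $\Ends^-$ and $\mu$. An orientation of $M$ near an end $e$ induces orientations of $M_L$ and $M_{L'}$ near $e$. These are the local orientations meant in the definition of ``trivial at infinity''.

\subsection{The compact theorems}\label{compact}
The following relative form of the Lickorish--Wallace theorem is well known; compare \cite{Ro}. We recall the argument.

\begin{theorem}\label{LW}
Let $P,P'$ be compact connected 3-manifolds with non-empty boundary, and let $f\colon\partial P\to\partial P'$ be a homeomorphism. Suppose that both manifolds are non-orientable, or that both are oriented and $f$ preserves the boundary orientations. Then there is a finite framed link $J\subset\inte P$ such that $f$ extends to a homeomorphism $P_J\to P'$.
\end{theorem}
\begin{proof}
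The closed manifold $P\cup(\partial P\times[0,1])\cup_f P'$ bounds a compact connected 4-manifold, which is oriented in the second case \cite{Th}. Regard it as a cobordism from $P$ to $P'$, with handles of indices $1,2,3$ attached in that order. The level above the 1-handles is a connected sum of $P$ with copies of $S^1\times S^2$. In the first case this holds because $P$ is non-orientable, and in the second because the cobordism is oriented. So this level is obtained from $P$ by surgery on an unlink. The same holds for $P'$ and the level below the 3-handles. Thus $P'$ is obtained from $P$ by finitely many surgeries in the interior, which can be made simultaneous by general position.
\end{proof}

We use the following moves and their inverses.
\begin{itemize}
\item[(K1)] Insert an unknot with framing $\pm1$ in a ball that misses the link.
\item[(K2)] Slide one component over another.
\item[(K3)] Insert an arbitrary framed knot together with a small $0$-framed meridian of it.
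\item[(K4)] Insert a certain standard framed knot in an embedded solid Klein bottle that misses the link \cite{FR,Ro}.
\end{itemize}
The precise form of (K4) plays no role below.

\begin{theorem}[Roberts \cite{Ro}]\label{Rob}
Let $P$ be a compact connected 3-manifold with non-empty boundary, and let $J,J'$ be finite framed links in its interior. The identity of $\partial P$ extends to a homeomorphism $P_J\to P_{J'}$ if and only if $J$ is carried to $J'$ by a finite sequence of isotopies and moves \textup{(K1)--(K4)} in $\inte P$. If $P$ is orientable, \textup{(K4)} does not occur.
\end{theorem}

\subsection{Rounds of moves}
\begin{definition}
The link $L'$ is obtained from $L$ by a \emph{round of moves} if there is a locally finite family of compact connected submanifolds $R_\alpha$, called \emph{regions}, such that
\begin{enumerate}
\item the regions have disjoint interiors and are adapted to $L$ and $L'$;
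\item $L$ and $L'$ agree outside the regions;
\item each $L\cap R_\alpha$ is carried to $L'\cap R_\alpha$ by finitely many isotopies and moves in $\inte R_\alpha$.
\end{enumerate}
\end{definition}

After removing thin collars, the regions may be assumed pairwise disjoint. Together with the components of $L$ outside them, they then form a family as in Lemma~\ref{avoid}, which we call the \emph{family of the round}.

\begin{lemma}\label{round}
If $L'$ is obtained from $L$ by a round of moves, then there is a homeomorphism $g\colon M_L\to M_{L'}$ that is trivial at infinity. Moreover, $g(K_L)=K_{L'}$ for arbitrarily large compact submanifolds $K$ adapted to both links.
\end{lemma}
\begin{proof}
Paste the homeomorphisms $(R_\alpha)_L\to(R_\alpha)_{L'}$ from Theorem~\ref{Rob} with the identity outside the regions. Let $K$ be a compact submanifold whose boundary misses the family of the round. Then $g(K_L)=K_{L'}$. For each component $V$ of $M\setminus\inte K$, we have $g(V_L)=V_{L'}$, and $g$ is the identity on $\partial V$. So $g$ preserves the orientation of $V_L$ whenever $V$ is oriented. By Lemma~\ref{avoid}, $K$ can be arbitrarily large.
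\end{proof}

\section{Ingredients for Proving the Main Results}
Throughout this section, $M$ is an open 3-manifold.

\subsection{Admissible submanifolds}
\begin{definition}
Let $K\subset M$ be a compact connected submanifold. The components of $M\setminus\inte K$ are the \emph{branches} of $K$. We call $K$ \emph{regular} if every branch is non-compact and has connected boundary. We call $K$ \emph{admissible} if, in addition, every branch either is orientable or has both a non-orientable end and a non-orientable boundary. The branches of a regular $K$ define a finite clopen partition $\mathcal P(K)$ of $\Ends(M)$.
\end{definition}

\begin{lemma}\label{adm}
Given a framed link $L$, every compact set lies in the interior of an admissible submanifold adapted to $L$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Start with a connected $K$ adapted to $L$, given by Lemma~\ref{avoid}, and add its compact branches to it. If a branch $V$ has two boundary components, join them by an arc in the connected set $V\setminus L$. Add a thin neighborhood of the arc to $K$. The branch stays connected and loses a boundary component. After finitely many such steps, $K$ is regular.

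\emph{Step 2.} Suppose that a branch $V$ has no non-orientable end. Enlarge $K$ inside $V$ so that it contains a compact set as in \eqref{star}, and repeat Step 1 inside $V$. All the new branches are orientable, and the branches other than $V$ are unchanged.

\emph{Step 3.} Suppose that a branch $V$ has a non-orientable end and an orientable boundary. Since $V\setminus L$ is non-orientable, it contains a properly embedded arc that closes up in $\partial V$ to an orientation-reversing loop. Add a thin neighborhood of this arc to $K$. The new boundary is connected and two-sided, and it carries an orientation-reversing loop of $M$. Hence it is non-orientable.
\end{proof}

The next lemma shows that the pattern of pieces between two regular submanifolds can be read off from the ends.

\begin{lemma}\label{layer}
Let $A\subset\inte K$ be regular submanifolds, and let $V$ be a branch of $A$. Then $V\cap K$ is connected. Its boundary consists of $\partial V$ and the surfaces $\partial U$, where $U$ runs over the branches of $K$ with $\Ends(U)\subseteq\Ends(V)$.
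\end{lemma}
\begin{proof}
Each branch $U$ of $K$ lies in exactly one branch of $A$. As $U$ has an end, $U\subset V$ if and only if $\Ends(U)\subseteq\Ends(V)$. This gives the boundary. A path in $V$ between two points of $V\cap K$ can be rerouted along the connected surfaces $\partial U$, so $V\cap K$ is connected.
\end{proof}

\begin{lemma}\label{part}
Let $A$ be regular, and let $\mathcal P$ be a finite clopen partition of $\Ends(M)$ refining $\mathcal P(A)$. Then there is an admissible $K$ with $A\subset\inte K$ and $\mathcal P(K)=\mathcal P$.
\end{lemma}
\begin{proof}
Choose a regular $K^*$ containing $A$ in its interior, so large that $\mathcal P(K^*)$ refines $\mathcal P$. By \eqref{star}, we may also assume that a branch of $K^*$ is orientable whenever its ends lie in a block of $\mathcal P$ that misses $\Ends^-(M)$.

For $Z\in\mathcal P$, let $U_1,\dots,U_m$ be the branches of $K^*$ whose ends lie in $Z$. They lie in a single branch $V$ of $A$. By Lemma~\ref{layer}, we can join $\partial U_j$ to $\partial U_{j+1}$ by a properly embedded arc in $V\cap K^*$, for each $j<m$. Do this for all $Z$, using disjoint arcs, and drill the arcs out of $K^*$. The result is regular and has partition $\mathcal P$. The branch for $Z$ is a boundary connected sum of the $U_j$, so it is orientable if $Z$ misses $\Ends^-(M)$. Apply Step 3 above to the remaining branches.
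\end{proof}

\subsection{Straightening a homeomorphism along a family of surfaces}
\begin{proposition}\label{straight}
Let $h\colon M_L\to M_{L'}$ be trivial at infinity. Then there exist a framed link $L_1$ obtained from $L$ by one round of moves, an exhaustion $K_i$ adapted to $L_1$ and $L'$, and a homeomorphism $h_1\colon M_{L_1}\to M_{L'}$ such that, for every $i$,
\[
h_1\big((K_i)_{L_1}\big)=(K_i)_{L'}\qquad\text{and}\qquad h_1|\partial K_i=\mathrm{id}.
\]
\end{proposition}
\begin{proof}
\emph{The windows.} For a submanifold $Y$ adapted to $L'$, write $Y^*=h^{-1}(Y_{L'})\subseteq M_L$. By Lemma~\ref{adm}, we can choose admissible submanifolds $A_1,K_1,B_1,A_2,K_2,B_2,\dots$ in this order, forming an exhaustion, such that $A_i$ and $B_i$ are adapted to $L$, $K_i$ is adapted to $L'$, and
\[
(A_i)_L\subset\inte K_i^*,\qquad K_i^*\subset\inte\,(B_i)_L .
\]
The windows $\Omega_i=B_i\setminus\inte A_i$ are pairwise disjoint, locally finite and adapted to $L$. The submanifold $K_i^*$ is regular in $M_L$. Its branches are the sets $U^*$, where $U$ is a branch of $K_i$. Since $h$ fixes the ends, $\Ends(U^*)=\Ends(U)$.

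Fix $i$. The surface $\partial K_i$ cuts $\Omega_i$ into inner and outer pieces, and $h^{-1}(\partial K_i)$ cuts $(\Omega_i)_L$ in the same way. We check that Theorem~\ref{LW} applies to each pair of corresponding pieces.

\emph{The inner pieces.} For a branch $V$ of $A_i$, put
\[
P=V\cap K_i,\qquad P'=V_L\cap K_i^* .
\]
Apply Lemma~\ref{layer} in $M$ and in $M_L$. Both pieces are connected. Their boundaries consist of $\partial V$ and, respectively, the surfaces $\partial U$ and $\partial U^*$, for the branches $U$ of $K_i$ with $\Ends(U)\subseteq\Ends(V)$. Define $f\colon\partial P\to\partial P'$ as the identity on $\partial V$ and as $h^{-1}$ on each $\partial U$.

If $V$ is non-orientable, then so is $\partial V$, and hence so are $P$ and $P'$. Otherwise, orient $V$. This orients $P$ and each $U$, hence each $U_{L'}$. It also orients $V_L$, hence $P'$ and each $U^*$. The map $h\colon U^*\to U_{L'}$ preserves these orientations near an end of $U$, because $h$ is trivial at infinity. As $U^*$ is connected, it preserves them everywhere. So $f$ preserves the boundary orientations.

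\emph{The outer pieces.} For a branch $U$ of $K_i$, put
\[
Q=U\cap B_i,\qquad Q'=U^*\cap(B_i)_L .
\]
Again both pieces are connected. Their boundaries consist of $\partial U$ and $\partial U^*$, respectively, together with the surfaces $\partial W$, for the branches $W$ of $B_i$ with $\Ends(W)\subseteq\Ends(U)$. Define $f\colon\partial Q\to\partial Q'$ as $h^{-1}$ on $\partial U$ and as the identity on each $\partial W$.

If $U$ is non-orientable, then so is $\partial U$, and hence so are $Q$ and $Q'$. Otherwise, orient $U$, and transport the orientation of $U_{L'}$ to $U^*$ by $h$. Each $W_L\subset U^*$ also has the orientation coming from $W\subset U$. The two orientations agree near an end of $W$, hence on all of $W_L$. So $f$ again preserves the boundary orientations.

\emph{The first round.} Theorem~\ref{LW} gives a finite framed link in the interior of each piece $P$ or $Q$, and a homeomorphism from the surgered piece to $P'$ or $Q'$ extending $f$. Let $J_i$ be the union of these links. The homeomorphisms agree on $\partial K_i$, so they combine to a homeomorphism
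\[
g_i\colon(\Omega_i)_{J_i}\to(\Omega_i)_L
\]
that is the identity on $\partial\Omega_i$ and equals $h^{-1}$ on $\partial K_i$. Apply Theorem~\ref{Rob} to each component of $\Omega_i$. It shows that $L\cap\Omega_i$ is carried to $J_i$ by finitely many isotopies and moves in $\inte\Omega_i$.

Let $L_1$ be obtained from $L$ by replacing $L\cap\Omega_i$ with $J_i$ for all $i$. This is one round of moves, and $L_1$ misses every $\partial K_i$. Extend the maps $g_i$ by the identity to a homeomorphism $g\colon M_{L_1}\to M_L$. Then $g((K_i)_{L_1})=K_i^*$, so $h_1=h\circ g$ has the required properties.
\end{proof}

\subsection{Removing the third move}
The next lemma is a standard manipulation with a $0$-framed meridian; see \cite[Section 5.1]{GS}.

\begin{lemma}\label{K3}
Let $P$ be a compact oriented 3-manifold. Suppose that a move \textup{(K3)} in $\inte P$ adds a knot $\gamma$ and its meridian $m$ to a framed link $J$. If $\gamma$ is null-homotopic in $P$, then $J\cup\gamma\cup m$ is carried to $J$ by isotopies and moves \textup{(K1)}, \textup{(K2)} in $\inte P$.
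\end{lemma}
\begin{proof}
Sliding a strand of $J\cup\gamma$ over $m$ passes that strand through $\gamma$. This leaves $m$ a $0$-framed meridian, keeps the framed isotopy class of $J$, and changes the framing of $\gamma$ by $0$ or $\pm2$. A generic null-homotopy of $\gamma$ is a sequence of isotopies and such crossing changes. So we reach the union of $J$ with a Hopf link, with framings $(n,0)$, in a ball missing $J$. Further slides change $n$ by any even number. If $n$ is even, insert a $+1$-framed unknot, slide $\gamma$ over it, and unlink the two by sliding over $m$. Thus we may assume $n=1$. Then all components in the ball can be blown down.
\end{proof}

\begin{proposition}\label{three}
In a standard complement, every round of moves can be replaced by three rounds that use only \textup{(K1)} and \textup{(K2)}.
\end{proposition}
\begin{proof}
Covering $E$ by finitely many disjoint balls of smaller and smaller diameter, we get an exhaustion of $S^3\setminus E$ by punctured spheres $Q_i$. For $j<k$, the components of $Q_k\setminus\inte Q_j$ are punctured spheres too. By Lemma~\ref{avoid}, there is an exhaustion $K_i$ whose boundaries miss the family of the round. After passing to subsequences, $K_i\subset\inte Q_i$ and $Q_i\subset\inte K_{i+1}$. Put $K_i=Q_i=\varnothing$ for $i\le0$. For $i\geq0$, define
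\[
P_i=K_{i+1}\setminus\inte K_i,\qquad P_i^+=K_{i+2}\setminus\inte K_{i-1}.
\]
Each region of the round lies in one $P_i$. Since $P_i\subseteq Q_{i+1}\setminus\inte Q_{i-1}\subseteq P_i^+$, every loop in $P_i$ is null-homotopic in $P_i^+$. By Lemma~\ref{K3}, each move (K3) in $P_i$ can be replaced by isotopies and moves (K1), (K2) in $\inte P_i^+$, with the same final link.

For $r=0,1,2$ in turn, carry out in this way the moves in all $P_i$ with $i\equiv r \pmod 3$. The corresponding sets $P_i^+$ have disjoint interiors, and their boundaries miss the link throughout. So their components are the regions of a round.
\end{proof}

\subsection{An obstruction to using only two moves}
Call a locally finite family of loops \emph{properly null-homotopic} if its members bound a locally finite family of singular disks.

\begin{lemma}\label{inv}
Suppose that $L'$ is obtained from $L$ by a round of \textup{(K1)} and \textup{(K2)}. If the cores of $L$ are properly null-homotopic, then so are the cores of $L'$.
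\end{lemma}
\begin{proof}
Fix a locally finite family of disks for the cores of $L$, and let $R$ be a region. Isotopies and moves (K1), (K2) in $R$ do not change the normal subgroup of $\pi_1(R)$ generated by the cores in $R$. Hence each core of $L'\cap R$ bounds a singular disk in the union of $R$ with the disks chosen for $L\cap R$. These unions form a locally finite family, and each is used finitely many times. Outside the regions, keep the old disks.
\end{proof}

The following lemma is a many-ended form of a theorem of Edwards \cite{Ed}, combined with the Poincar\'e conjecture \cite{MT}.

\begin{lemma}\label{sci}
If every locally finite family of loops in $M$ is properly null-homotopic, then $M$ is homeomorphic to a standard complement.
\end{lemma}
\begin{proof}
The manifold $M$ is simply connected. Let $C$ be compact and connected. There is a compact submanifold $K$, containing $C$ in its interior, such that every loop in $\partial K$ is null-homotopic in $M\setminus C$. Otherwise an exhaustion would provide a locally finite family of loops all of whose disks meet $C$.

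Compress $\partial K$ in $M\setminus C$ as long as possible, adding a 2-handle to $K$ or cutting $K$ along a disk at each step. We reach a compact submanifold $K'\supset C$ whose boundary is incompressible in $M\setminus C$. By the loop theorem \cite{He}, each component of $\partial K'$ is $\pi_1$-injective in $M\setminus C$. On the other hand, a loop in $\partial K'$ can be pushed off the compressing disks into $\partial K$, so it is null-homotopic in $M\setminus C$. Thus $\partial K'$ consists of spheres, each of which separates $M$.

Take the component of $K'$ containing $C$, and add its compact branches. The result is regular, bounded by spheres, and simply connected by van Kampen's theorem. By the Poincar\'e conjecture, it is a punctured sphere. So $M$ has an exhaustion by regular punctured spheres $Q_i$. For the same reason, the components of $Q_{i+1}\setminus\inte Q_i$ are punctured spheres.

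Embed $Q_1$ in $S^3$ as the complement of disjoint balls centered on the great circle. Inductively, embed each component of $Q_{i+1}\setminus\inte Q_i$ in the corresponding ball, as the complement of disjoint balls of diameter less than $1/i$ centered on the circle. This is possible because every homeomorphism of $S^2$ is isotopic to the identity or to a reflection. The image of $M$ is a standard complement.
\end{proof}

\section{Finishing the Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}}\label{finish}

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{round}. Assume (1), and take $L_1$, $K_i$ and $h_1$ from Proposition~\ref{straight}. Let $P$ be $K_1$ or a component of some $K_{i+1}\setminus\inte K_i$. Then $h_1$ restricts to a homeomorphism $P_{L_1}\to P_{L'}$ that is the identity on $\partial P$. By Theorem~\ref{Rob}, $L_1\cap P$ is carried to $L'\cap P$ by finitely many isotopies and moves in $\inte P$. These pieces are locally finite, have disjoint interiors, and cover $M$. So $L'$ is obtained from $L_1$ by one round.
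\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Conditions (a)--(c) are necessary by Section~\ref{links}. Assume that they hold.

We construct admissible exhaustions $K_i$ of $M$ and $K_i'$ of $M'$ with $\mathcal P(K_i')=\varphi(\mathcal P(K_i))$. At stage $i$, choose regular submanifolds $A\subset M$ and $A'\subset M'$ containing the previous ones and the $i$-th members of fixed exhaustions. If $M$ and $M'$ are non-orientable, choose $A$ and $A'$ non-orientable. Then apply Lemma~\ref{part} in both manifolds to the common refinement of $\mathcal P(A)$ and $\varphi^{-1}(\mathcal P(A'))$.

Each branch $V$ of $K_i$ now has a partner $V'$ with $\Ends(V')=\varphi(\Ends(V))$. By (b) and admissibility, the connected surfaces $\partial V$ and $\partial V'$ are both orientable or both non-orientable. By (c), their Euler characteristics have the same parity. Before passing to the next stage, add small trivial 1-handles to $K_i$ or $K_i'$ to make these Euler characteristics equal. Then $\partial V\cong\partial V'$.

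Choose homeomorphisms $f_V\colon\partial V\to\partial V'$ by induction on $i$. For $i=1$, choose them orientation-preserving if $M$ and $M'$ are oriented, and arbitrarily if they are non-orientable. For $i>1$, let $W$ be the branch of $K_{i-1}$ containing $V$. If $W$ is non-orientable, choose $f_V$ arbitrarily. Otherwise, orient $W$ and $W'$ so that $f_W$ preserves the boundary orientations, and choose $f_V$ to preserve the induced orientations.

By Lemma~\ref{layer} and admissibility, Theorem~\ref{LW} applies to the pair $K_1,K_1'$ and to every pair $W\cap K_i$, $W'\cap K_i'$. Let $L$ be the union of the resulting links. The resulting homeomorphisms paste to a homeomorphism $M_L\to M'$. It carries each $V_L$ to $V'$, so it induces $\varphi$. In the oriented case it preserves orientation, since it does so on $(K_1)_L$.

For the last assertion, choose successively finer finite clopen partitions $\mathcal P_i$ that generate the topology of $E$. For each block $Z$ of $\mathcal P_i$, take a surface $F_{i,Z}$. It is a sphere if $Z$ misses $E^-$, a projective plane if $\mu(Z)=1$, and a Klein bottle otherwise. Among $F_{i,Z}$ and the surfaces $F_{i+1,Z'}$ with $Z'\subseteq Z$, the number of projective planes is even, by additivity. So these surfaces together bound a connected sum of balls, solid Klein bottles and copies of $\mathbb RP^2\times[0,1]$. It is a punctured sphere if $Z$ misses $E^-$. Since $\mu(E)=0$, the surfaces $F_{1,Z}$ together bound such a manifold too. Gluing all these pieces along the surfaces gives an open 3-manifold with invariants $(E,E^-,\mu)$.
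\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The space of ends of an open 3-manifold is homeomorphic to a closed totally disconnected subset $E$ of the circle, and $\Ends(S^3\setminus E)=E$. For orientable manifolds, $\Ends^-$ is empty and $\mu$ vanishes. So the first assertion follows from Theorem~\ref{T2}.

In the second assertion, the condition is sufficient by Lemma~\ref{round}. Conversely, let
\[
h\colon(S^3\setminus E)_L\to(S^3\setminus E')_{L'}
\]
preserve orientation, and let $\varphi\colon E\to E'$ be the induced map of ends. Take a great 2-sphere containing the great circle. By the classification of non-compact planar surfaces \cite[proof of Theorem 1]{Ri}, $\varphi$ extends to a homeomorphism of this 2-sphere. Suspend it, and compose with the reflection in the 2-sphere if necessary. After PL approximation, we obtain an orientation-preserving homeomorphism $\Phi\colon S^3\setminus E\to S^3\setminus E'$ inducing $\varphi$.

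Thus $h$ gives a homeomorphism $(S^3\setminus E')_{\Phi(L)}\to(S^3\setminus E')_{L'}$ that is trivial at infinity. By Theorem~\ref{T1}, the links $\Phi(L)$ and $L'$ are related by two rounds. Proposition~\ref{three} replaces these by six rounds of (K1) and (K2).
\end{proof}

When $E=E'$ is a point, we may take $\Phi$ to be the identity. This proves the theorem stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T4}]
If $M$ is a standard complement, use Theorem~\ref{T1} and Proposition~\ref{three}. Conversely, suppose that (K1) and (K2) are enough in $M$, and take any locally finite family of loops. After small homotopies, they are the cores of a framed link. Add a $0$-framed meridian to each component, and call the result $L$. Then $L$ is obtained from the empty link by one round of (K3). By hypothesis, it is also obtained from the empty link by rounds of (K1) and (K2). By Lemma~\ref{inv}, the given loops are properly null-homotopic. Lemma~\ref{sci} finishes the proof.
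\end{proof}

\begin{rem}
One round is not enough in Theorem~\ref{T1}. Let $L_k\subset\mathbb R^3$ consist of congruent small $2$-framed unknots, one near each point $(n,0,0)$ with $n\ge k$ an integer. A translation shows that $L_0$ and $L_1$ give the same oriented manifold. However, if a compact connected submanifold $K$ is adapted to $L_0$ and contains a ball around the first unknot, then $K_{L_0}\cong K_{L_1}\#\mathbb RP^3$. These two manifolds have different first homology groups. By Lemma~\ref{round}, no single round carries $L_0$ to $L_1$.
\end{rem}

\end{document}
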